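\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Ce}{\check C}

\begin{document}

\title{A Criterion for Local Duality of Multigraded Modules}
\author{Claude}
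\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog and Rahimi related the local cohomology of a bigraded module at the two irrelevant ideals by a spectral sequence. We determine exactly when this spectral sequence exists, for any two graded ideals, any grading by a finitely generated abelian group and any Noetherian base ring. The condition is that certain convex sets attached to valuations have no compactly supported cohomology. It yields dualities that do not come from separating the degrees of the generators, and dualities that depend on the characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a finitely generated algebra over a field $K$, graded by a finitely generated abelian group $G$, and let $P$ and $Q$ be graded ideals. The Matlis dual $N^\vee$ of a graded module $N$ has components $(N^\vee)_a=\Hom_K(N_{-a},K)$. We ask for which $P$, $Q$ and $M$ there is a convergent spectral sequence of graded $R$-modules
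\begin{equation}\label{ss}
E_2^{p,-q}=H^p_P\big(H^q_{P+Q}(M)^\vee\big)\Longrightarrow H^{q-p}_Q(M)^\vee .
\end{equation}

The main theorem of Herzog and Rahimi \cite{HR} provides \eqref{ss} when $R$ is standard bigraded, $P$ and $Q$ are its irrelevant ideals, and $M$ is finitely generated. Cutkosky and Herzog \cite{CH} used it to show that local cohomology need not be tame. Chardin, Cutkosky, Herzog and Srinivasan \cite{CCHS} extended it to \emph{sharp} gradings. There $R$ is a quotient of a polynomial ring in two sets of variables $x$ and $y$, the ideals are $P=(x)$ and $Q=(y)$, and each degree contains only finitely many Laurent monomials $x^\alpha y^{-\beta}$ with $\alpha,\beta\ge0$. Under the same hypothesis Chardin and Divaani-Aazar \cite{CD} treated generalized local cohomology. Further versions and proofs are in \cite[Section 6]{CJR} and \cite[Theorem 5.3]{CPU}. As far as we know, no necessary and sufficient condition for \eqref{ss} has been given.

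Our condition is stated in terms of valuations. By a \emph{valuation} of $R$ we mean a map $v\colon R\to\ZZ\cup\{\infty\}$, nonnegative on the base ring, such that $v(0)=\infty$, $v(1)=0$, $v(fg)=v(f)+v(g)$ and $v(f+g)\ge\min\{v(f),v(g)\}$. Its support $\pp_v=v^{-1}(\infty)$ is a prime ideal. We allow \emph{trivial} valuations, whose only values are $0$ and $\infty$. To $v$ we attach the convex set
\[
\Omega_v=\left\{\lambda\in\Hom(G,\RR)\ :\
\begin{array}{l}
\lambda(\deg f)\le v(f)\ \text{ for all homogeneous } f\in R,\\
\lambda(\deg f)< v(f)\ \text{ for all homogeneous } f\in Q
\end{array}\right\}.
\]
It is a polyhedron from which some faces have been removed. We write $H^*_c$ for cohomology with compact supports, and call a module \emph{$P$-torsion} if each of its elements is killed by a power of $P$.

\begin{Main}
Let $P$ and $Q$ be arbitrary graded ideals of $R$, and let $M$ be a finitely generated graded $R$-module. The following conditions are equivalent:
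\begin{enumerate}
\item[(a)] there is a convergent spectral sequence \eqref{ss};
\item[(b)] $H^i_Q(M)^\vee$ is $P$-torsion for all $i$;
\item[(c)] $H^*_c(\Omega_v;K)=0$ for every valuation $v$ with $\pp_v\in\Supp M$ and $P\not\subset\pp_v$.
\end{enumerate}
\end{Main}

The equivalence of (a) and (b) is formal, and the content of the theorem is their equivalence with (c). We prove it more generally over any Noetherian base ring, with duals taken in any faithfully injective module; see Theorem \ref{general}.

In the situation of \cite{HR} one has $\Omega_v=(-\infty,\alpha]\times(-\infty,\beta)$, where $\alpha$ and $\beta$ are the least values of $v$ on $R_{(1,0)}$ and $R_{(0,1)}$, and $\alpha$ is finite when $P\not\subset\pp_v$. So the theorem of Herzog and Rahimi corresponds to the fact that a closed half-line has no compactly supported cohomology. Whenever (c) holds, the grading is positive, $P+Q$ is primary to the graded maximal ideal $R_+$ and $M$ is Cohen--Macaulay of dimension $s$, we obtain as in their case
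\begin{equation}\label{cm}
H^k_P\big(H^s_{R_+}(M)^\vee\big)\cong H^{s-k}_Q(M)^\vee\quad\text{for all }k.
\end{equation}

Section 2 makes the criterion explicit for positive gradings. In a standard bigraded domain, the irrelevant ideals form essentially the only nontrivial pair with $\sqrt{P+Q}=R_+$ for which duality holds (Corollary \ref{standard}). Other rings have pairs that are not covered by sharpness. For example, divide the vertices of a simplicial lattice polytope into two nonempty sets, and let $P$ and $Q$ be the corresponding ideals of the toric ring. Then duality holds if and only if the subcomplex induced on the first set is acyclic over $K$ (Corollary \ref{toric}). The two sets need not be separated by a hyperplane, and there is a ring of dimension six for which duality holds exactly when the characteristic is not $2$.

Several ingredients have earlier sources. Lemma \ref{formal} is an argument in the style of Greenlees--May duality \cite{GM}, and Lemma \ref{gruson} adapts the use of Gruson's theorem in \cite{DNT}. Polyhedra attached to valuations, and the passage to a birational model of the quotient in Proposition \ref{sufficient}, follow the description of torus actions by Altmann and Hausen \cite{AH}. Subdivisions of weight polytopes like those in Section 2 occur in the study of complete torus quotients \cite{BS,HZ}. For polyhedral computations of local cohomology over semigroup rings see \cite[Chapter 6]{BH} and \cite{MOY}.

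\section{Proof of the duality criterion}

In this section $A$ is a Noetherian ring and $W$ is a \emph{faithfully injective} $A$-module. This means that $W$ is injective and $\Hom_A(N,W)\ne0$ for all $N\neq0$. Examples are $W=A$ if $A$ is a field, and the injective hull of the residue field if $A$ is local. We let $R$ be a finitely generated $G$-graded $A$-algebra, with $A$ acting in degree zero, and put $(N^\vee)_a=\Hom_A(N_{-a},W)$. Valuations of $R$ are nonnegative on $A$, and $F_v$ denotes the field of fractions of $R/\pp_v$. We write $\Ce_P$ for the \v Cech complex $0\to R\to\bigoplus R_{f_i}\to\cdots$ on homogeneous generators $f_i$ of $P$, so that $\RG_P(X)=\Ce_P\otimes_RX$.

We begin with the formal part of the theorem.

\begin{Lemma}\label{formal}
Let $X$ be a bounded complex of graded $R$-modules. There is a convergent spectral sequence \eqref{ss} for $X$ if and only if all $H^i_Q(X)^\vee$ are $P$-torsion. In that case there is a natural isomorphism
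\[
\RG_P\big(\RG_{P+Q}(X)^\vee\big)\cong\RG_Q(X)^\vee
\]
in the derived category of graded $R$-modules.
\end{Lemma}

\begin{proof}
The $E_2$-terms of \eqref{ss} are $P$-torsion, and only finitely many are nonzero. Hence the abutment is $P$-torsion.

Conversely, put $Z=\Ce_Q\otimes X$. The kernel of the surjection $\Ce_P\otimes Z\to Z$ has a finite filtration whose quotients are shifts of complexes $Z_f$, with $f\in P$ homogeneous. Since $f$ acts bijectively on $(Z_f)^\vee$, the complex $\Ce_P\otimes(Z_f)^\vee$ is exact. Therefore the left one of the maps
\[
\Ce_P\otimes(\Ce_P\otimes Z)^\vee\longleftarrow\Ce_P\otimes Z^\vee\longrightarrow Z^\vee
\]
is a quasi-isomorphism. So is the right one, because the cohomology of $Z^\vee$ is $P$-torsion. As $\Ce_P\otimes Z=\RG_{P+Q}(X)$, this is the asserted isomorphism, and \eqref{ss} is the hypercohomology spectral sequence of its left side.
\end{proof}

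By a \emph{Serre class} we mean a class of graded modules that is closed under submodules, quotients, extensions and degree shifts. The modules $H$ for which $H^\vee$ is $P$-torsion form such a class.

\begin{Lemma}\label{gruson}
Let $M$ and $N$ be finitely generated graded $R$-modules with $\Supp N\subset\Supp M$. If all $H^i_Q(M)$ belong to a Serre class, then so do all $H^i_Q(N)$.
\end{Lemma}

\begin{proof}
We use descending induction on $i$, for all $N$ at once. For large $i$ the functor $H^i_Q$ is zero. If $N\ne0$, then $\Ass\Hom_R(M,N)=\Supp M\cap\Ass N$ is not empty, so there is a nonzero homogeneous map $M\to N$. Repeating this with the cokernel, we obtain a finite filtration of $N$ whose quotients are images of shifts of $M$. We may therefore assume that there is an exact sequence $0\to N'\to M(a)\to N\to0$. The exact sequence $H^i_Q(M)(a)\to H^i_Q(N)\to H^{i+1}_Q(N')$ completes the induction.
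\end{proof}

We need two more Serre classes. Let $\Theta$ be a multiplicative set of homogeneous elements of $R$. We call a graded module $H$ \emph{$\Theta$-finite} if for each $a\in G$ there is $g\in\Theta$ such that $(gH)_a$ is a finitely generated $A$-module. We call it \emph{$\Theta$-null} if one can always achieve $(gH)_a=0$. When $\Theta$ consists of the powers of $g$ we say $g$-finite and $g$-null. Only closure under extensions needs a check. Given $H'\subset H$, first choose $g'$ with $(g'H')_a$ finitely generated, and then $g''$ with $(g''(H/H'))_{a-\deg g'}$ finitely generated. Then $(g'g''H)_a$ is finitely generated. The same argument applies to null modules.

Next we describe the topology in condition (c). Put $\Lambda=\Hom(G,\RR)$. For a valuation $v$, let $\widetilde\Omega_v$ be the set of all $(\lambda,s)\in\Lambda\times\RR_{\ge0}$ such that
\[
\lambda(\deg f)\le s\,v(f)\quad\text{for all homogeneous }f\notin\pp_v,
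\]
with strict inequality if $f\in Q$. Its slice at $s=1$ is $\Omega_v$.

Fix homogeneous generators $z_1,\dots,z_m$ of the $A$-algebra $R$ such that $Q=(z_1,\dots,z_n)$. Put $a_i=\deg z_i$ and $I=\{i: z_i\notin\pp_v\}$. In the definition of $\widetilde\Omega_v$ it suffices to impose the inequalities for the $z_i$ with $i\in I$, strictly for $i\le n$. Indeed, a homogeneous $f$ is an $A$-linear combination of monomials of the same degree, which can be chosen to involve one of $z_1,\dots,z_n$ if $f\in Q$, and one of these monomials has value at most $v(f)$.

From here until Theorem \ref{general} we assume that $G=\ZZ^r$. Let $G_I$ be the group and $\sigma\subset\RR^r$ the cone generated by the $a_i$ with $i\in I$. Let $\sigma^\circ$ be the relative interior of $\sigma$, and let $\ell$ be the dimension of $\sigma^\perp\subset\Lambda$. For $J\subset I$ put $z_J=\prod_{j\in J}z_j$ and
\[
\Delta_J=\{\lambda\in\Lambda:\ \lambda(a_i)\le v(z_i)\text{ for }i\in I,\text{ with equality for }i\in J\}.
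\]
A \emph{$J$-monomial} is a Laurent monomial $\prod_{i\in I}z_i^{u_i}$ with $u_i\ge0$ for $i\notin J$. We call $J$ \emph{full} if $\sum_{j\in J}a_j\in\sigma^\circ$. A set containing a full set is full.

Consider the complex of free abelian groups that has one basis element of cohomological degree $|J|$ for each $J\subset I\cap\{1,\dots,n\}$, with the signs of the \v Cech differential. We define subcomplexes
\[
E'_v\subset E_v
\]
of it as follows: $E_v$ is spanned by the full sets $J$, and $E'_v$ by the full sets $J$ with $\Delta_J=\emptyset$. The complex $E_v$ depends only on $\pp_v$. If $v$ is trivial, then $0\in\Delta_J$ for all $J$, so $E'_v=0$.

\begin{Lemma}\label{convex}
Let $v$ be a valuation and $J\subset I$.
\begin{enumerate}
\item[(a)] If $J$ is full, every element of $G_I$ is the degree of a $J$-monomial. If $J$ is not full, no $J$-monomial has its degree in $-\sigma^\circ$.
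\item[(b)] $\Delta_J\ne\emptyset$ if and only if $v$ is nonnegative on all $J$-monomials of degree zero.
\item[(c)] For every field $F$ and all $i$,
\[
H^{i+\ell}_c(\Omega_v;F)\cong H^i\big((E_v/E'_v)\otimes F\big),\qquad
H^{i+\ell}_c(\widetilde\Omega_v;F)\cong H^i(E'_v\otimes F).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $J$ is full, some positive integer multiple of $\sum_{j\in J}a_j$ equals $\sum_{i\in I}c_ia_i$ with positive integers $c_i$. Hence each $-a_i$ is the degree of a $J$-monomial. If $J$ is not full, there is a linear form that is positive on $\sigma^\circ$ and vanishes on the $a_j$ with $j\in J$. It is nonnegative on the degree of every $J$-monomial.

(b) This is the Farkas lemma for the rational system that defines $\Delta_J$.

(c) Suppose that the recession cone of a nonempty closed polyhedron is not a linear space. Choose $\rho$ in this cone such that $-\rho$ is not in it. The nonempty fibres of the projection along $\rho$ are closed half-lines, so the polyhedron has $H^*_c=0$.

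The recession cone of a nonempty $\Delta_J$ is
\[
\tau_J=\{\lambda:\ \lambda(a_i)\le0\text{ for }i\in I,\text{ with equality for }i\in J\}.
\]
It is a linear space exactly when $J$ is full, and then it equals $\sigma^\perp$. In that case $\Delta_J$ is the product of $\sigma^\perp$ and a polytope. Thus $H^*_c(\Delta_J;F)$ is $F$, placed in degree $\ell$, if $J$ is full and $\Delta_J\neq\emptyset$, and is zero otherwise. An orientation of $\sigma^\perp$ makes these identifications compatible with restriction. Now $\Omega_v$ is the complement in $\Delta_\emptyset$ of the closed sets $\Delta_{\{j\}}$ with $j\in I$, $j\le n$. So there is an exact sequence of constant sheaves extended by zero,
\[
0\to F_{\Omega_v}\to F_{\Delta_\emptyset}\to\bigoplus_{|J|=1}F_{\Delta_J}\to\bigoplus_{|J|=2}F_{\Delta_J}\to\cdots,
\]
where $J\subset I\cap\{1,\dots,n\}$. Its spectral sequence for $H^*_c$ has only one nonzero row, namely $(E_v/E'_v)\otimes F$.

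For $\widetilde\Omega_v$ we replace $\Delta_J$ by the cone of all $(\lambda,s)$ with $s\ge0$ and $\lambda(a_i)\le s\,v(z_i)$ for $i\in I$, with equality for $i\in J$. Its slices at $s=1$ and $s=0$ are $\Delta_J$ and $\tau_J$. Hence it is a linear space exactly when $\Delta_J=\emptyset$ and $J$ is full, and then it equals $\sigma^\perp\times\{0\}$. The same argument gives the second isomorphism.
\end{proof}

The next proposition gives the necessity of the criterion. In its proof and the following one we use that the components of a Noetherian graded ring are finitely generated over its degree zero part.

\begin{Proposition}\label{necessary}
Let $v$ be a valuation, and let $f\notin\pp_v$ be a homogeneous element such that all $H^i_Q(R)^\vee$ are $(f)$-torsion. Then $E'_v\otimes F_v$ is exact. If $\pp_v\cap A\in\Ass W$, then $E_v\otimes F_v$ is exact as well.
\end{Proposition}

\begin{proof}
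By Lemma \ref{gruson} we may factor out the homogeneous elements of $\pp_v$. Then $\qq=\pp_v\cap A$ annihilates $R$. Put $g=fz_I$ and $b=\deg g$, so that $b\in\sigma^\circ\cap G_I$.

\emph{Step 1: the module $H=H^i_Q(R)$ is $g$-finite.} Fix $a$, and suppose that none of the modules $U_k=(g^kH)_a$ is finitely generated. We construct finitely generated submodules $0=N_0\subset N_1\subset\cdots$ of $H_a$ and compatible maps $\varphi\colon N_k\to W$. Given $\varphi$ on $N_{k-1}$, choose $h\in U_k\setminus N_{k-1}$ and put $N_k=N_{k-1}+Ah$. Since $W$ is faithfully injective, $\varphi$ has at least two extensions to $N_k$. Take one with $\varphi(h)\ne0$. Finally extend $\varphi$ from $\bigcup N_k$ to $H_a$. Then $\varphi(U_k)\ne0$ for all $k$. This says that no power of $g$ kills $\varphi\in H^\vee$, a contradiction.

\emph{Step 2: if $\qq\in\Ass W$, then $H_\qq$ is $g$-null.} The field $\kappa=A_\qq/\qq A_\qq$ embeds in $W$. By Step 1 the descending chain of $\kappa$-vector spaces $(U_k)_\qq$ becomes stationary. If its limit were not zero, a linear form on $(H_a)_\qq$ that is nonzero on the limit would again give an element of $H^\vee$ killed by no power of $g$.

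\emph{Step 3: passage to the valuation ring.} Let $V$ be the completion of the valuation ring of $v$ in $F_v$, and let $F$ be its field of fractions. If $v$ is trivial, then $V=F=F_v$. Let $\mathfrak c\subset A$ be the preimage of the maximal ideal of $V$. A local homomorphism of Noetherian local rings with complete target factors as a flat local homomorphism to a Noetherian local ring followed by a surjection \cite[Theorem 1.1]{AFH}. Let $A_{\mathfrak c}\to A'\to V$ be such a factorization, and put $R'=R\otimes_AA'$. By flatness and Step 1, the modules $H^i_Q(R')=H^i_Q(R)\otimes_AA'$ are $g$-finite over $A'$.

Let $N$ be the image of the graded homomorphism from $R'$ to the group algebra $F[G]=\bigoplus_aFt^a$ that sends $h\otimes c$, for homogeneous $h$, to $\bar h\bar c\,t^{\deg h}$. Here bars denote images in $F$. By Lemma \ref{gruson}, applied over $R'$, the modules $H^i_Q(N)$ are $g$-finite over $V$.

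The ring $N_{z_J}\subset F[G]$ is spanned over $V$ by the images of the $J$-monomials. By Lemma \ref{convex}(b) its degree zero part is $V$ if $\Delta_J\ne\emptyset$, and is $F$ otherwise. By Lemma \ref{convex}(a) its component of degree $-kb$, for $k\ge1$, is nonzero exactly when $J$ is full. So multiplication by $g^k$ identifies $(\Ce_Q\otimes_R N)_{-kb}$ with a complex $C_k$ of $V$-modules, and
\[
E'_v\otimes F\subset\cdots\subset C_2\subset C_1\subset E_v\otimes F.
\]
The quotient $C_1/(E'_v\otimes F)$ consists of finitely generated $V$-modules, and the inclusion $C_k\subset C_1$ corresponds to multiplication by $g^{k-1}$.

\emph{Step 4: conclusion.} The map $H^i(E'_v\otimes F)\to H^i(C_1)$ has finitely generated kernel, by the long exact sequence. It factors through every $H^i(C_k)$, so its image is finitely generated too, because $H^i_Q(N)$ is $g$-finite. Thus the $F$-vector space $H^i(E'_v\otimes F)$ is finitely generated over $V$. If $v$ is nontrivial this forces it to vanish, and if $v$ is trivial then $E'_v=0$. This proves the first assertion.

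For the second we may assume that $v$ is trivial, since $E_v$ and $F_v$ depend only on $\pp_v$. Then $\mathfrak c=\qq$, so by Step 2 and Lemma \ref{gruson} the modules $H^i_Q(N)$ are $g$-null. Hence $H^i(C_k)\to H^i(C_1)$ is zero for large $k$. But now $C_k=E_v\otimes F$ for all $k$, so this complex is exact.
\end{proof}

We turn to the converse, which we first prove generically.

\begin{Proposition}\label{sufficient}
Let $R$ be a domain and $\Theta$ the set of its nonzero homogeneous elements. Suppose that $E'_v\otimes F_v$ is exact for all valuations $v$ with $\pp_v=0$. Then all $H^i_Q(R)$ are $\Theta$-finite. If $E_v\otimes F_v$ is exact too, then they are $\Theta$-null.
\end{Proposition}

\begin{proof}
The data $I$, $\sigma$ and $E=E_v$ are the same for all these $v$. We prove both assertions together, and refer to the second as the null case.

The ring $L=\Theta^{-1}R$ is a Laurent polynomial ring over the field $L_0$. For each $J\subset I$, Gordan's lemma gives a finite set $T_J\subset L_0\setminus\{0\}$ that generates the monoid of $J$-monomials of degree zero. Let $T$ be the union of the $T_J$, and let $Y$ be the closure of the image of
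\[
(t)_{t\in T}\colon\Spec L_0\longrightarrow(\mathbb P^1_A)^T,
\]
with its reduced structure. The scheme $Y$ is integral and projective over $A$. It is covered by finitely many charts $\Spec B$, where $B\subset L_0$ is generated over $A$ by one of $t$, $t^{-1}$ for each $t\in T$. Since $T_I\subset T$, the field of fractions of $B$ is $L_0$.

\emph{Step 1: a complex on a chart.} Fix $B$ and put $R'=BR\subset L$. The ring $R'_{z_J}$ is spanned over $B$ by the $J$-monomials. Hence
\[
(R'_{z_J})_0=B[T_J]=B[1/s_J],\qquad\text{where } s_J=\prod_{t\in T_J\setminus B}t^{-1}\in B .
\]
Let $C\subset E\otimes L_0$ be the subcomplex that has $B[1/s_J]$ in place $J$, and let $X=C/(E\otimes B)$. We claim that the cohomology of $X$ is killed by a nonzero element of $B$.

Write $\Ce_s$ for the complex $0\to B\to B[1/s]\to0$. For every complex $Z$ of $B$-modules there are exact sequences $H^i(Z\otimes\Ce_s)\to H^i(Z)\to H^i(Z[1/s])$. Applying them for each $s_J$ in turn, we see that it suffices to prove the claim for the complexes $X\otimes_B\Gamma$ with
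\[
\Gamma=\bigotimes_{J\in\mathcal J}B[1/s_J]\otimes\bigotimes_{J\notin\mathcal J}\Ce_{s_J}.
\]
Here $J$ runs through the basis of $E$, and $\mathcal J$ is any subset of that basis.

The complex $\Gamma$ is bounded and consists of flat modules. If it is exact, so is $X\otimes\Gamma$. Otherwise let $\mathfrak y$ be an associated prime of a nonzero cohomology module of $\Gamma$. On this module $s_J$ acts bijectively for $J\in\mathcal J$, and locally nilpotently for $J\notin\mathcal J$. So $\mathcal J=\{J:s_J\notin\mathfrak y\}$. There is a $\ZZ$-valued valuation $v$ of $L_0$ that is nonnegative on $B$ and has center $\mathfrak y$ \cite[7.1.7]{EGA}; it is trivial if $\mathfrak y=0$. Extend $v$ to $L$ by taking the least value of the coefficients of a Laurent polynomial, and restrict it to $R$. By Lemma \ref{convex}(b),
\[
J\in\mathcal J\iff v\ge0\text{ on }B[1/s_J]\iff\Delta_J\ne\emptyset .
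\]
Thus $E'_v$ is spanned by the $J\notin\mathcal J$. Let $C'$ be the corresponding subcomplex of $C$.

The terms of $X\otimes\Gamma$ with $J\in\mathcal J$ are zero, so $X\otimes\Gamma=(C'\otimes_B\Gamma)/(E'_v\otimes_\ZZ\Gamma)$. Moreover $C'\otimes\Gamma$ is exact, because $B[1/s]\otimes\Ce_s$ is split exact. Therefore
\[
H^i(X\otimes\Gamma)\cong H^{i+1}(E'_v\otimes_\ZZ\Gamma).
\]
Since $E'_v\otimes F_v$ is exact, $E'_v$ is a finite direct sum of complexes $\ZZ\xrightarrow{\,d\,}\ZZ$ with $d\ne0$ in $B$. The product of these integers $d$ kills the cohomology of $E'_v\otimes\Gamma$. This proves the claim.

It follows that $cH^i(C)$ lies in the image of $H^i(E\otimes B)$ for some nonzero $c\in B$, and so is finitely generated over $B$. In the null case $H^i(E\otimes B)$ is itself killed by an integer that is nonzero in $B$, and we can achieve $cH^i(C)=0$.

\emph{Step 2: local cohomology on a chart.} Let $H=H^i_Q(R')$ and $a\in G$. We show that there is $g\in\Theta$ such that $(gH)_a$ is finitely generated over $B$, and is zero in the null case.

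If $a\notin G_I$, then $H_a=0$. Otherwise choose a power $h$ of $z_I$ such that $a'=a-\deg h$ lies in $-\sigma^\circ$. By Lemma \ref{convex}(a), the module $(R'_{z_J})_{a'}$ is zero if $J$ is not full. If $J$ is full, it is a nonzero finitely generated $B[1/s_J]$-submodule of the one-dimensional $L_0$-vector space $L_{a'}$. Clearing denominators, we find $e\ne0$ that lies in $(R'_{z_J})_{a'}$ for all full $J$. Then $Ce$ is a subcomplex of $(\Ce_Q\otimes_RR')_{a'}$, and the quotient is killed by a nonzero element of $B$. By Step 1 there is a nonzero $c\in B$ such that $cH_{a'}$ is finitely generated, or zero in the null case. Write $c=g_1/g_2$ with $g_1,g_2\in\Theta$. Then $(hg_1H)_a\subset hcH_{a'}$, so $g=hg_1$ has the required property.

\emph{Step 3: descent to $R$.} Let $\mathcal A$ be the image of $\mathcal O_Y\otimes_AR$ in the constant sheaf $L$. Its sections on the chart $\Spec B$ are $BR$. Let $\mathcal H^q$ be the $q$th cohomology sheaf of $\Ce_Q\otimes_R\mathcal A$. Given $a$, let $g$ be the product of the elements that Step 2 provides for the different charts. The image of $g\colon\mathcal H^q_{a-\deg g}\to\mathcal H^q_a$ is coherent, and is zero in the null case. Since $Y$ is projective over $A$, the graded $R$-modules $H^p(Y,\mathcal H^q)$ are therefore $\Theta$-finite, respectively $\Theta$-null.

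Let $Z$ be the alternating \v Cech complex of $\mathcal A$ for our covering of $Y$. The spectral sequence $H^p(Y,\mathcal H^q)\Rightarrow H^{p+q}(\Ce_Q\otimes Z)$ shows that the modules $H^i(\Ce_Q\otimes Z)$ have the same property. The sheaf $\mathcal A$ is the direct image of a coherent sheaf on the projective $R$-scheme $Y\times_A\Spec R$, so the cohomology of $Z$ is finitely generated over $R$. Moreover $\Theta^{-1}Z$ is the \v Cech complex of the constant sheaf $L$ on the irreducible space $Y$, and so is a resolution of $L$. Hence the cohomology of the cone of $R\to Z$ is killed by an element of $\Theta$. The kernel of $H^i_Q(R)\to H^i(\Ce_Q\otimes Z)$ is then killed by an element of $\Theta$ as well, and the proposition follows.
\end{proof}

We can now prove the general form of the criterion. The theorem of the introduction is the case $A=W=K$. In that case $\pp_v\cap A=0$ is always associated to $W$, and $F_v$ is an extension of $K$.

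\begin{Theorem}\label{general}
Let $A$ be a Noetherian ring, $W$ a faithfully injective $A$-module, $G$ a finitely generated abelian group and $R$ a finitely generated $G$-graded $A$-algebra. For graded ideals $P$, $Q$ and a finitely generated graded $R$-module $M$ the following are equivalent:
\begin{enumerate}
\item[(a)] there is a convergent spectral sequence \eqref{ss};
\item[(b)] $H^i_Q(M)^\vee$ is $P$-torsion for all $i$;
\item[(c)] for every valuation $v$ with $\pp_v\in\Supp M$ and $P\not\subset\pp_v$,
\[
\begin{array}{ll}
H^*_c(\Omega_v;F_v)=0&\text{if }\ \pp_v\cap A\in\Ass W,\\[2pt]
H^*_c(\widetilde\Omega_v;F_v)=0&\text{if }\ \pp_v\cap A\notin\Ass W.
\end{array}
\]
\end{enumerate}
If these conditions hold, then $\RG_P(\RG_{P+Q}(N)^\vee)\cong\RG_Q(N)^\vee$, naturally in all finitely generated graded modules $N$ with $\Supp N\subset\Supp M$.
\end{Theorem}

\begin{proof}
The equivalence of (a) and (b), and the last statement, follow from Lemmas \ref{formal} and \ref{gruson}. Passing from $G$ to its largest torsion-free quotient merges finitely many components at a time, so it does not change the $R$-modules $H^i_Q(M)^\vee$. Nor does it change $\Omega_v$ and $\widetilde\Omega_v$, which are cut out by the $z_i$. So we may assume that $G=\ZZ^r$.

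(b)$\Rightarrow$(c): By Lemma \ref{gruson}, condition (b) also holds for $R/\Ann M$. Apply Proposition \ref{necessary} to this ring and a homogeneous $f\in P\setminus\pp_v$, and use Lemma \ref{convex}(c).

(c)$\Rightarrow$(b): The module $M$ has a finite filtration whose quotients are shifts of rings $R/\pp$, with $\pp\in\Supp M$ graded. If (b) fails, choose such a prime $\pp$ that is maximal among all graded primes in $\Supp M$ for which (b) fails for $\bar R=R/\pp$. Then $(H^\vee)_f\ne0$ for some $H=H^i_Q(\bar R)$ and some homogeneous $f\in P$. In particular $P\not\subset\pp$.

Let $\Theta$ be the set of nonzero homogeneous elements of $\bar R$. For $g\in\Theta$, condition (b) holds for $\bar R/g\bar R$ by the choice of $\pp$. The long exact sequence then shows that $g$ acts injectively on $(H^\vee)_f$. To reach a contradiction, it suffices to show that each homogeneous element $\varphi\colon H_a\to W$ of $H^\vee$ is killed by an element of $\Theta$. Put $\qq=\pp\cap A$.

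Suppose that $\qq\in\Ass W$. By (c) and Lemma \ref{convex}(c), the complex $(E_v/E'_v)\otimes F_v$ is exact for all $v$ with support $\pp$. The trivial valuation shows that $E_v\otimes F_v$ is exact, and hence so is every $E'_v\otimes F_v$. By Proposition \ref{sufficient} there is $g\in\Theta$ with $(gH)_a=0$. Then $g\varphi=0$.

Suppose that $\qq\notin\Ass W$. By (c) and Lemma \ref{convex}(c), the complex $E'_v\otimes F_v$ is exact for all $v$ with support $\pp$. By Proposition \ref{sufficient} there is $g\in\Theta$ such that $\varphi((gH)_a)$ is a finitely generated submodule of $W$. This submodule is killed by $\qq$, but $\qq$ is not associated to it. So it is killed by some $c\in A\setminus\qq$, and $cg\varphi=0$.
\end{proof}

\begin{Remark}
The pair $E'_v\subset E_v$ depends only on the vector $(v(z_1),\dots,v(z_m))$, and only finitely many pairs occur. Nontrivial valuations cannot be left out of (c). For example, let $R=K[t]$, $G=0$ and $P=Q=(t)$. Then $\Omega_v$ is empty for every trivial valuation with $t\notin\pp_v$, but it is a point for the $t$-adic valuation.
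\end{Remark}

\section{Some consequences and examples}

We first explain how the known cases fit in.

\begin{Remark}\label{sharp}
Let $S=A[x,y]$ be a polynomial ring in two sets of variables with a sharp grading, and let $P=(x)$ and $Q=(y)$. The only nonzero module $H^i_Q(S)$ has the basis $x^\alpha y^{-\beta-\mathbf 1}$ with $\alpha,\beta\ge0$, and finitely many of these elements lie in each degree. So its dual is $P$-torsion, and \eqref{ss} exists for every finitely generated graded module over a graded quotient of $S$.

For $A=K$ this is the spectral sequence of \cite[Corollary 1.6]{CCHS}, which is written there in terms of $\Ext$. Indeed, let $\widehat S_0$ be the completion of $S_0$ at the ideal $\mathfrak n$ spanned by its nonconstant monomials. Then $H^{\dim S}_{P+Q}(S)^\vee=\omega_S\otimes_{S_0}\widehat S_0$, and a free resolution of $M$ gives
\[
H^q_{P+Q}(M)^\vee\cong\Ext_S^{\dim S-q}(M,\omega_S)\otimes_{S_0}\widehat S_0 .
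\]
The completion does not affect $H^p_P$, because sharpness forces $\mathfrak n\subset P$.
\end{Remark}

For the rest of the paper $A=W=K$ is a field, $G=\ZZ^r$, and the grading is \emph{positive}: there is a linear form $\mu$ with $\mu(a_i)>0$ for all $i$. We write $R_+$ for the graded maximal ideal. We call $(P,Q)$ a \emph{dual pair} if $\sqrt{P+Q}=R_+$ and \eqref{ss} exists for $M=R$. By Theorem \ref{general} it then exists for all finitely generated graded $M$.

\begin{Corollary}\label{symmetry}
Let $(P,Q)$ be a dual pair and $M$ a finitely generated graded $R$-module. Then
\begin{enumerate}
\item[(a)] $(Q,P)$ is a dual pair;
\item[(b)] all components of $H^i_P(M)$ and $H^i_Q(M)$ have finite dimension over $K$;
\item[(c)] if $M$ is Cohen--Macaulay of dimension $s$, then \eqref{cm} holds.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $X$ be a bounded complex with finitely generated cohomology, and put $DX=\RG_{R_+}(X)^\vee$. By graded local duality $DX$ is again such a complex, and $DDX\cong X$. The modules $H^i_Q(X)^\vee$ are $P$-torsion by Lemma \ref{gruson} and the hypercohomology spectral sequence. So Lemma \ref{formal} gives $\RG_P(DX)\cong\RG_Q(X)^\vee$. The cohomology of the left side has at most countable dimension, whereas the dual of an infinite-dimensional vector space has uncountable dimension. Hence the components of $H^i_Q(X)$ have finite dimension. Taking $X=DM$ and dualizing, we obtain $\RG_P(M)^\vee\cong\RG_Q(DM)$, whose cohomology is $Q$-torsion. This proves (a) and (b). In the situation of (c), the $E_2$-terms of \eqref{ss} vanish for $q\ne s$.
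\end{proof}

The next result shows that for standard multigraded domains nothing can be added to the pairs of Herzog and Rahimi. Let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$. For $U\subset\{1,\dots,r\}$, let $U^c$ be its complement and $P_U$ the ideal generated by the $R_{e_i}$ with $i\in U$.

\begin{Corollary}\label{standard}
Let $R$ be a domain generated by nonzero components $R_{e_1},\dots,R_{e_r}$. Up to radicals, the dual pairs of $R$ are exactly the $2^r$ pairs $(P_U,P_{U^c})$.
\end{Corollary}

\begin{proof}
These are dual pairs by Remark \ref{sharp}. Each $P_U$ is prime, because $R/P_U$ is isomorphic to a subring of $R$.

Let $(P,Q)$ be a dual pair. Fix $i$, and let $v$ be the trivial valuation with support $\pp=P_{\{i\}^c}$. If $Q\not\subset\pp$, then $\Omega_v$ is the open half-space $\lambda(e_i)<0$. A nonempty open convex set has $H^*_c\ne0$, so $P\subset\pp$. Thus one of $P$, $Q$ lies in $\pp$. As $\sqrt{P+Q}=R_+$, the other contains $R_{ke_i}$ for large $k$. Hence there is a set $U$ with $P_U\subset\sqrt P$ and $P_{U^c}\subset\sqrt Q$.

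For the trivial valuation with support $P_U$ we now have $\Omega_v=\{\lambda:\lambda(e_i)<0\text{ for }i\notin U\}$. This set is again nonempty, open and convex, so $P\subset P_U$. By Corollary \ref{symmetry}(a) the same argument gives $Q\subset P_{U^c}$.
\end{proof}

For a general positive grading the criterion can be read off from subdivisions of polytopes. Let $v$ be a valuation with $\pp_v\ne R_+$, and consider the points $p_i=a_i/\mu(a_i)$ for $i\in I$. The heights $v(z_i)/\mu(a_i)$ define a regular subdivision $\Sigma_v$ of their convex hull. Its cells are the polytopes
\[
\conv\{p_i:\ \lambda(a_i)=v(z_i)\},\qquad\lambda\in\Delta_\emptyset .
\]
The cells with $\lambda\in\Omega_v$ form a subcomplex $\Sigma_v(Q)$. They are the cells whose lift contains no lifted point $p_j$ with $j\le n$. We call a complex \emph{$K$-acyclic} if it has a vertex and its reduced homology over $K$ vanishes.

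\begin{Proposition}\label{polytope}
Suppose that $\sqrt{P+Q}=R_+$. Then $(P,Q)$ is a dual pair if and only if $\Sigma_v(Q)$ is $K$-acyclic for every valuation $v$ with $P\not\subset\pp_v$.
\end{Proposition}

\begin{proof}
The cells of $\Sigma_v$ of dimension $e$ correspond to the nonempty faces of $\Delta_\emptyset$ of dimension $r-1-e$. The correspondence reverses inclusions, and the empty cell corresponds to $\Delta_\emptyset$ itself. The relative interiors of the faces are open cells. Their incidence numbers define an incidence function on $\Sigma_v$, and all incidence functions give isomorphic chain complexes \cite[Section 6.2]{BH}. Since $\Omega_v$ is the union of the open cells that correspond to $\Sigma_v(Q)$, the cellular complex computing $H^*_c(\Omega_v;K)$ is the augmented chain complex of $\Sigma_v(Q)$. Thus
\[
H^{r-1-e}_c(\Omega_v;K)\cong\widetilde H_e(\Sigma_v(Q);K)\qquad(e\ge-1),
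\]
and the main theorem applies.
\end{proof}

Let $\Pi\subset\RR^d$ be a lattice polytope whose vertex set is the disjoint union of nonempty sets $V_P$ and $V_Q$. Let $R$ be the $\ZZ^{d+1}$-graded semigroup ring generated by the monomials $t^{(p,1)}$, where $p$ is a vertex. Let $P$ and $Q$ be generated by those with $p\in V_P$ and $p\in V_Q$, respectively.

\begin{Corollary}\label{toric}
The pair $(P,Q)$ is dual if and only if, for every face $\Phi$ of $\Pi$ that meets $V_P$ (including $\Pi$ itself), the faces of $\Phi$ with all vertices in $V_P$ form a $K$-acyclic complex. If $\Pi$ is simplicial, this holds if and only if the subcomplex of $\partial\Pi$ induced on $V_P$ is $K$-acyclic.
\end{Corollary}

\begin{proof}
The monomials outside a prime ideal $\pp_v$ are those lying over some face $\Phi$, and every face occurs in this way. We have $P\not\subset\pp_v$ exactly when $\Phi$ meets $V_P$. Since $v$ is additive on these monomials, it agrees on them with a linear function of the degree. So $\Sigma_v$ is the complex of faces of $\Phi$, and Proposition \ref{polytope} gives the first statement. If $\Phi$ is a simplex, the complex in question is a simplex too, which gives the second.
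\end{proof}

We close with three examples. The first is a duality outside the range of sharp gradings.

\begin{Example}
The octahedron with vertices $\pm e_1,\pm e_2,\pm e_3$ has the toric ring
\[
R=K[x,x',y,y',z,z']/(xx'-yy',\ xx'-zz').
\]
Let $P=(x,x',y)$ and $Q=(z,z',y')$. The subcomplex induced on $V_P$ is a path, so $(P,Q)$ is a dual pair. The ring $R$ is a complete intersection of dimension $4$ with canonical module $R(-c)$, where $c=\deg xx'$. Hence
\[
H^k_P(R)(-c)\cong H^{4-k}_Q(R)^\vee\quad\text{for all }k.
\]
The graded ring $R$ has no sharp presentation whose two sets of variables generate $P$ and $Q$ up to radical. Indeed, up to scalars $x,x'$ would have to be in the first set and $z,z'$ in the second, while $xx'/zz'$ has degree zero.
\end{Example}

The second shows that the finiteness in Corollary \ref{symmetry}(b) does not imply duality, although it does so for complementary sets of variables in a polynomial ring \cite{CCHS}.

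\begin{Example}
A square has the toric ring $R=K[x,x',y,y']/(xx'-yy')$. Let $P=(x,x')$ and $Q=(y,y')$. In the $\ZZ^3$-grading the components of $\Ce_P$ and $\Ce_Q$ have finite dimension, and hence so do those of the local cohomology modules. But the faces with all vertices in $V_P$ are two isolated points, so $(P,Q)$ is not a dual pair.
\end{Example}

The third shows that the degrees of the generators alone cannot decide whether duality holds, even for toric rings.

\begin{Example}
The six-vertex triangulation of the real projective plane lies in the boundary of a $5$-simplex. Its minimal nonfaces are ten triangles. Subdivide these triangles stellarly, one after the other. Each subdivision is realized by adding a rational vertex just beyond the triangle. After scaling we obtain a simplicial lattice polytope of dimension $5$ with $16$ vertices. Let $V_P$ consist of the six old vertices and $V_Q$ of the ten new ones. The subcomplex induced on $V_P$ is the projective plane. By Corollary \ref{toric}, the ideals $P$ and $Q$ of the six-dimensional ring $R$ form a dual pair if and only if $\operatorname{char}K\ne2$.
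\end{Example}

\end{document}
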